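\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Hyperbolic L-space knots with the same Upsilon invariant]{Arbitrarily many hyperbolic L-space knots\\ with the same Upsilon invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alexander polynomial of an L--space knot determines its Upsilon invariant. Teragaito showed that the converse fails for some pairs of hyperbolic L--space knots of braid index four. We show that it fails for arbitrarily large families. For every $N\ge 4$, we construct families of at least $\max\{\lfloor N/2\rfloor, cN^{1.72}\}$ hyperbolic L--space knots of braid index $N$, where $c>0$ is a constant. The members of a family have one Upsilon invariant and mutually distinct Alexander polynomials, and they are linearly independent in the algebraic concordance group. The bound $N\ge4$ is sharp. We also show that a torus knot can share its Upsilon invariant with arbitrarily many hyperbolic L--space knots.
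\end{abstract}

\maketitle

\section{Introduction}

The Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} assigns to a knot $K\subset S^3$ a piecewise linear function $\Upsilon_K$ on $[0,2]$, and it defines a homomorphism on the smooth concordance group. We study how much it forgets about \textit{L--space knots}, that is, knots on which some positive Dehn surgery produces an L--space. For such a knot, $\Upsilon_K$ can be computed from the Alexander polynomial $\Delta_K$ \cite{OSS}. Borodzik and Hedden \cite{BH} showed that this computation amounts to taking a convex hull, so information may be lost.

The loss does occur. For instance, the torus knot $T(4,5)$ and the $(2,9)$--cable of $T(2,3)$ have the same Upsilon invariant, as follows from the cabling formula of \cite{Ta}. Other coincidences, among satellites or sums of torus knots, appear in \cite{Al,FPR,X}. Hyperbolic L--space knots are harder to produce. Teragaito \cite[Theorem 1.1]{Te} found infinitely many \emph{pairs} of them with distinct Alexander polynomials and equal Upsilon invariants. All of his knots are closed $4$--braids, and we know of no earlier example of three such knots. Our main result gives families of any size.

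Let $\rho=1.7286\ldots$ be the solution in $(1,\infty)$ of $\zeta(\rho)=2$, where $\zeta$ is the Riemann zeta function. In this section, $c$ denotes a positive absolute constant.

\begin{theorem}\label{thm:main}
For every $N\ge 4$, there are an integer
\[
h\ge \max\{\lfloor N/2\rfloor,\ cN^{\rho}\}
\]
and infinitely many $h$--tuples of hyperbolic L--space knots of braid index $N$ with the following properties. The knots in each tuple have the same non-zero Upsilon invariant, have mutually distinct Alexander polynomials, and are linearly independent in the algebraic concordance group.
\end{theorem}

In particular, the knots in a tuple are linearly independent in the smooth and the topological concordance groups.

The theorem is best possible in two respects. First, a tuple cannot be infinite. Indeed, the slope of $\Upsilon_K$ at $0$ determines the genus of an L--space knot, and only finitely many Alexander polynomials occur in each genus \cite{OS}. Second, the range of braid indices cannot be enlarged.

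\begin{proposition}\label{prop:three}
Two L--space knots of braid index at most three with the same Upsilon invariant are equivalent.
\end{proposition}

The common Upsilon invariant can even be that of a torus knot.

\begin{theorem}\label{thm:torus}
Let $N\ge 5$ and $m\ge 3$. There are at least $\lfloor (N-3)/2\rfloor$ hyperbolic L--space knots, and at least $cN^\rho$ if $N$ is odd, which have the same Upsilon invariant as $T(N,mN+1)$ and whose Alexander polynomials differ from one another and from that of $T(N,mN+1)$. If $N$ is prime and $m$ is sufficiently large, then these knots and $T(N,mN+1)$ are linearly independent in the algebraic concordance group.
\end{theorem}

Taking $m=3$, we see that for infinitely many $g$, a single function is the Upsilon invariant of more than $g^{0.86}$ hyperbolic L--space knots of genus $g$ with distinct Alexander polynomials. We do not claim that the exponent is optimal, and we leave the following open.

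\begin{question}
Consider the number of Alexander polynomials of hyperbolic L--space knots with a given Upsilon invariant. Is it bounded by a polynomial in the genus? Is it bounded if the braid index is fixed?
\end{question}

Our knots arise by twisting an unknot. Motegi \cite{Mot} found many circles along which an unknot can be twisted into L--space knots, and Baker and Motegi \cite{BM} proved that all such circles are braid axes. Twisting along two circles whose linking numbers with the knot differ by one is also the pattern of the examples in \cite{Te}. The new ingredient is an operation which turns such a pair of circles into another one, and which can be iterated. We control it by a surgery that splits the knot into a connected sum, together with the theory of L--space intervals due to J.~Rasmussen and S.~D.~Rasmussen \cite{RR}.

Section \ref{sec:knots} describes the construction. In Section \ref{sec:alex}, we compute the Alexander polynomials by a recursion on binary words and deduce hyperbolicity. Section \ref{sec:upsilon} determines the Upsilon invariants and proves Proposition \ref{prop:three}. Section \ref{sec:surgery} establishes the L--space surgeries. In Section \ref{sec:count}, we count the knots, show their independence, and finish the proofs of Theorems \ref{thm:main} and \ref{thm:torus}.

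\section{The families of hyperbolic L-space knots}\label{sec:knots}

Twisting $m$ times along an unknot means $(-1/m)$--surgery on it. The $(r,r')$--surgery on a link $K\cup C$ has coefficient $r$ on $K$ and $r'$ on $C$. The torus link $T(2,2N)$ is oriented to have linking number $N$.

A \textit{singular link} $\Gamma=K\cup C$ consists of two oriented unknots which meet in exactly one point and are not tangent there. Let $V$ be a thin tubular neighborhood of $C$. Then $K\cap V$ is a diameter of a meridian disk of $V$. Its endpoints $P,P'$ cut the boundary of this disk into two arcs. Let $\ell_0,\ell_1\subset\partial V$ be disjoint preferred longitudes, each crossing the boundary of the disk once, in different arcs. They form a trivial link, and they cobound an annulus $A\subset \partial V$ with $A\cap K=\{P\}$. We number them so that
\[
\lk(K,\ell_0)=M,\qquad \lk(K,\ell_1)=M+1 .
\]
We call $M$ the \textit{level} of $\Gamma$, and $L_i=K\cup \ell_i$ $(i=0,1)$ the \textit{resolutions}. Let $K_\Gamma(n,m)$ be the knot obtained from $K$ by twisting $n$ times along $\ell_0$ and $m$ times along $\ell_1$.

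\begin{example}
For $M\ge0$, let $K$ be the closure of the $(M+1)$--braid $\sigma_1\cdots\sigma_M$. In a disk bounded by the braid axis, let $C$ be a round circle which surrounds the first $M$ strands and passes through the last one. This gives a singular link $\Gamma_M$ of level $M$. Its resolutions are $T(2,2M)$ and $T(2,2M+2)$.
\end{example}

Now we define the operation. Let $\mu\subset\partial V$ be the boundary of a meridian disk of $V$ disjoint from $K$, with $\lk(\mu,C)=1$. Let $a,b\ge0$ and $p=a+b\ge1$. On $\partial V-\{P,P'\}$, take $\mu$, $a$ parallel copies of $\ell_0$ and $b$ parallel copies of $\ell_1$, and smooth the $p$ crossings in accordance with the orientations. The result is a simple closed curve $C(a,b)$. It is the torus knot $T(p,1)$, so it is unknotted, and its surface framing is $p$. Put
\[
L(a,b)=K\cup C(a,b).
\]
The linking number of this link is $aM+b(M+1)$.

If $a\ge1$, push a small arc of the copy of $\ell_0$ nearest to $P$ through $A$ and across $P$. This changes $C(a,b)$ into $C(a-1,b+1)$. At the moment when the curve passes through $P$, it forms a singular link with $K$, which we denote by $\Gamma(a,b)$. Its resolutions are $L(a,b)$ and $L(a-1,b+1)$.

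Let $\mathcal F$ be the smallest class of singular links which contains $\Gamma_M$ for all $M\ge1$ and is closed under $\Gamma\mapsto\Gamma(a,b)$ for all $a\ge1$ and $b\ge0$. We write $\Upsilon_N$ for the Upsilon invariant of $T(N,N+1)$.

\begin{theorem}\label{thm:knots}
Let $\Gamma\in\mathcal F$ have level $M\ge2$, and put $N=M+1$. For $n,m\ge1$, the knot $K_\Gamma(n,m)$ has the following properties.
\begin{itemize}
\item[(1)] Its $(nM^2+mN^2)$--surgery is an L--space.
\item[(2)] Its braid index is $N$.
\item[(3)] It is hyperbolic if $n\ge2$ and $m$ is sufficiently large, depending on $\Gamma$ and $n$.
\item[(4)] Its Upsilon invariant is $n\Upsilon_M+m\Upsilon_N$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) is given by Proposition \ref{prop:adm} and Lemma \ref{lem:two}, parts (2) and (3) by Lemma \ref{lem:hyp}, and part (4) by Proposition \ref{prop:upsilon}.
\end{proof}

The next lemma is the basis of both the calculation of Alexander polynomials and the construction of L--space surgeries.

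\begin{lemma}\label{lem:split}
Let $\Gamma$ be a singular link, $a,b\ge1$ and $p=a+b$. After $p$--surgery on $C(a,b)$, the knot $K$ becomes $K_\Gamma(-a,-b)\,\#\,\kappa$. Here $\kappa$ is the knot in a lens space given by one component of $T(2,2b)$ after $p$--surgery on the other.
\end{lemma}

\begin{proof}
Let $W$ be the exterior of $V$. Since $p$ is the surface framing, the surgered manifold is obtained by attaching a $2$--handle along $C(a,b)$ to each of $V$ and $W$, and gluing the results along their boundary spheres. The common sphere meets $K$ only in $P$ and $P'$. Hence $K$ is the connected sum of the two knots obtained by capping off the two sides with trivial ball-arc pairs. The knot from the side of $V$ depends only on $a$ and $b$. Call it $\kappa$.

Let $\varphi$ be the product of $a$ Dehn twists along $\ell_0$ and $b$ Dehn twists along $\ell_1$ which carries $\mu$ to $C(a,b)$. The pair $(V,K\cap V)$ is built from a collar of $(\partial V,\{P,P'\})$ by attaching a $2$--handle along $\mu$ and then a trivial ball-arc pair. Therefore the knot from the side of $W$ is obtained by gluing $(V,K\cap V)$ to $(W,K\cap W)$ by $\varphi$. This regluing is $(1/a)$--surgery on $\ell_0$ together with $(1/b)$--surgery on $\ell_1$. The signs are positive because $\varphi(\mu)$ has slope $1/p$ on $\partial V$. So this knot is $K_\Gamma(-a,-b)$.

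To identify $\kappa$, take $\Gamma=\Gamma_0$. Then $K_\Gamma(-a,-b)$ is the unknot. Also, $C(a,b)$ is the closure of $\sigma_1\cdots\sigma_{p-1}$, and $K$ is a circle around its first $b$ strands. Destabilizing the other strands shows that $L(a,b)=T(2,2b)$.
\end{proof}

We call a link $K\cup C$ \textit{admissible} if both components are unknotted, $\lk(K,C)\ge1$, and the $(0,0)$--surgery is an L--space.

\begin{lemma}\label{lem:adm}
Let $K\cup C$ be a link of two unknots with linking number $N\ge1$. If the $(0,r)$--surgery is an L--space for some $r\in\mathbb Q$, then the link is admissible. If the link is admissible, then the $(0,r)$-- and $(r,0)$--surgeries are L--spaces for all $r\in\mathbb Q$, and each component is a closed $N$--braid whose axis is the other component.
\end{lemma}

\begin{proof}
If a knot in $S^1\times S^2$ has an L--space surgery, then all its non-trivial surgeries are L--spaces (\cite[Proposition 7.8]{RR}; see also \cite[Remark 1.10]{BM}). This proves the assertions on surgeries. Taking $r=-1/m$, we see that twisting $K$ along $C$ gives an L--space knot for every $m\ge1$. By \cite[Corollary 1.12]{BM}, this implies that each of the two unknots is a braid axis of the other.
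\end{proof}

On either component of $T(2,2N)$, the slope $N$ is that of a Seifert fiber. Hence the $(r,N)$--surgery is a connected sum of lens spaces (possibly $S^3$) for $r\ne N$. In particular, $T(2,2N)$ is admissible.

\begin{proposition}\label{prop:adm}
If both resolutions of a singular link are admissible, then so is every $L(a,b)$. Consequently, both resolutions of every member of $\mathcal F$ are admissible.
\end{proposition}

We prove this in Section \ref{sec:surgery}. That section uses nothing from Sections \ref{sec:alex} and \ref{sec:upsilon} beyond formula \eqref{eq:negative}, which does not depend on Proposition \ref{prop:adm}.

\begin{lemma}\label{lem:braid}
If $\Gamma\in\mathcal F$ has level $M$, then $K_\Gamma(n,0)$ is a closed $(M+1)$--braid with axis $\ell_1$.
\end{lemma}

\begin{proof}
We claim that $C$ bounds a disk which is transverse to $K$ and meets it in $M$ points besides the double point. This is clear for $\Gamma_M$. Suppose that it holds for $\Gamma$. The part $F_0$ of the disk outside $V$ may be assumed to have boundary $\ell_0$ or $\ell_1$, and the linking numbers show that it is $\ell_0$. Pushing $F_0\cup A$ away from $V$ and $F_0$ gives a disk $F_1$ bounded by $\ell_1$ which meets $K$ in $M+1$ points. Join $a$ copies of $F_0$ and $b$ copies of $F_1$ to the meridian disk bounded by $\mu$ with $p$ half-twisted bands. We obtain a disk bounded by $C(a,b)$ which meets $K$ in $aM+b(M+1)$ points. Adding the part of $A$ swept out by the push to $P$ proves the claim for $\Gamma(a,b)$.

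By Proposition \ref{prop:adm} and Lemma \ref{lem:adm}, the exterior of $L_1$ is fibered by $(M+1)$--punctured disks. The punctured disk given by $F_0\cup A$ has the homology class and the Euler characteristic of a fiber, so it is isotopic to a fiber \cite{Th}. It contains $\ell_0$. Thus twisting along $\ell_0$ inserts full twists on $M$ strands of the braid.
\end{proof}

\section{Alexander polynomials}\label{sec:alex}

Put $[N]_x=1+x+\dots+x^{N-1}$, and let $\doteq$ denote equality up to a signed monomial. We use the following standard properties of the Turaev torsion $\tau$ \cite{Tu}. It equals $\Delta_K(t)/(1-t)$ for a knot exterior, and the multivariable Alexander polynomial for the exterior of a link with several components. It is multiplicative under gluing along tori. In particular, a Dehn filling whose core has a homology class $\gamma$ of infinite order divides it by $1-\gamma$. Tying a local knot $J$ into a knot with meridian $t$ multiplies the torsion of the exterior by $\Delta_J(t)$.

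Let $K$ be a knot which is a closed $N$--braid with axis $C$, and let $t,s$ be the meridians of $K,C$. The Alexander polynomial $E(t,s)$ of $K\cup C$ is $\det(I-sB(t))$, where $B(t)$ is the reduced Burau matrix \cite{Mo}. Thus $E(t,0)=1$, the degree in $s$ is $N-1$, and $E(1,s)=[N]_s$. If $K_m$ is obtained by twisting $m$ times along $C$, then
\begin{equation}\label{eq:twist}
\frac{\Delta_{K_m}(t)}{1-t}\doteq\frac{E(t,t^{mN})}{1-t^N}.
\end{equation}
For an admissible link with linking number $N$, this discussion applies to both components. We then normalize the Alexander polynomial as a polynomial $D(t,s)$ of degree $N-1$ in each variable, with
\begin{equation}\label{eq:torres}
D(1,s)=[N]_s,\qquad D(t,1)=[N]_t .
\end{equation}

\begin{proposition}\label{prop:E}
Let $\Gamma$ be a singular link of level $M$ whose resolutions are admissible, with polynomials $D_0,D_1$. Put $x=t^{nM}$ and $q=(1-t^{M+1})/(1-t^M)$. Then the Alexander polynomial of $K_\Gamma(n,0)\cup\ell_1$ is, up to a signed monomial,
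\begin{equation}\label{eq:E}
E(t,s)=\frac{(1-s)\,D_1(t,xs)+s(1-x)\,q\,D_0(t,xs)}{1-xs}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\{z\}=z^{1/2}-z^{-1/2}$. For the moment, let $x$ be the meridian of $\ell_0$. Let $\nabla(t,x,s)$ be the symmetrized Alexander polynomial of $K\cup\ell_0\cup\ell_1$ with Conway's sign \cite{Ha}. The corresponding polynomial of $L_i$ is $\nabla_i(t,s)=(ts)^{-(M+i-1)/2}D_i(t,s)$, and the Torres formulas read
\begin{equation}\label{eq:restrict}
\nabla(t,x,1)=\{t^{M+1}\}\nabla_0(t,x),\qquad \nabla(t,1,s)=\{t^M\}\nabla_1(t,s).
\end{equation}
The annulus $A$ gives a pair of pants in the link exterior. Up to sign, it is dual to the class with values $0,-1,1$ on $t,x,s$. The Alexander norm is at most the Thurston norm \cite{Mc}. Hence the differences $j-i$, taken over the monomials $t^kx^is^j$ of $\nabla$, lie in an interval of length one. They are symmetric about $0$, and they lie in $\frac12+\mathbb Z$ by \eqref{eq:restrict}. So
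\[
\nabla=s^{1/2}\alpha(t,xs)+s^{-1/2}\beta(t,xs)
\]
for some $\alpha$ and $\beta$. A function of this form is determined by its restrictions to $s=1$ and to $x=1$. Therefore
\[
\{xs\}\nabla=\{x\}\{t^{M+1}\}\nabla_0(t,xs)+\{s\}\{t^M\}\nabla_1(t,xs),
\]
since both sides have this form and have the same restrictions. The $(-1/n)$--surgery on $\ell_0$ substitutes $x=t^{nM}$ and divides by $\{t^M\}$. This gives \eqref{eq:E}.
\end{proof}

We record two special cases of \eqref{eq:twist} and \eqref{eq:E}. For $n,m\ge0$, not both zero, and $z=t^{nM+m(M+1)}$, we have
\begin{equation}\label{eq:positive}
\frac{\Delta_{K_\Gamma(n,m)}(t)}{1-t}\doteq
\frac{[m]_{t^{M+1}}D_1(t,z)+t^{m(M+1)}[n]_{t^M}D_0(t,z)}{1-z}.
\end{equation}
For $a,b\ge1$ and $z=t^{-aM-b(M+1)}$, we have
\begin{equation}\label{eq:negative}
\frac{\Delta_{K_\Gamma(-a,-b)}(t)}{1-t}\doteq
\frac{[a]_{t^M}D_0(t,z)+t^{aM}[b]_{t^{M+1}}D_1(t,z)}{1-z}.
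\end{equation}

Next we encode the polynomials by words in the letters $0,1$. For a word $w=e_0e_1e_2\cdots$, put $w(t)=\sum e_it^i$. We say that $e_i$ is at position $i$. Products and powers of words mean concatenation. The \textit{density} of a finite word is its number of ones divided by its length $|w|$. A word is \textit{dominant} if each non-empty initial segment has density at least that of the whole word. In particular, a dominant word containing a one begins with a one.

A \textit{word system} of length $N$ is a sequence $w=(w_0,\dots,w_N)$ of dominant words of length $N$ such that $w_k$ contains exactly $k$ ones. We put $w_k=w_0$ for $k<0$ and $w_k=w_N$ for $k>N$. An admissible link \textit{has the word system} $w$ if
\[
\frac{D(t,s)}{1-s}=\sum_{k\ge1}w_k(t)\,s^{k-1}.
\]
For example, $T(2,2N)$ has $D=[N]_{ts}$, so it has the word system $w_k=1^k0^{N-k}$.

Let $u$ and $v$ be word systems of lengths $M\ge1$ and $M+1$. Let $a,b\ge0$, $p=a+b\ge1$ and $N=aM+b(M+1)$. Define \textit{blocks} $B_j$ for $j\in\mathbb Z$ by
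\[
B_{p(k-1)+i}=
\begin{cases}
v_k & \text{for $1\le i\le b$},\\
u_k & \text{for $b<i\le p$},
\end{cases}
\]
and put
\begin{equation}\label{eq:window}
w_k=B_kB_{k-1}\cdots B_{k-p+1}.
\end{equation}
Thus the $w_k$ are read off by sliding a window of $p$ blocks to the left along
\[
\cdots u_2^a\,v_2^b\,u_1^a\,v_1^b\,u_0^a\,v_0^b .
\]

\begin{lemma}\label{lem:system}
The words \eqref{eq:window} form a word system of length $N$.
\end{lemma}

\begin{proof}
Each $w_k$ has length $N$. For $-p<j\le N$, the block $B_j$ has $\lceil j/p\rceil$ ones. Hence $w_k$ has $k$ ones for $0\le k\le N$. Since $k/(M+1)\le k/M\le (k+1)/(M+1)$ for $0\le k\le M$, the density of $B_j$ is non-decreasing in $j$. In particular, \eqref{eq:window} gives $1^N$ for all $k\ge N$. Finally, $w_k$ is a concatenation of dominant words of non-increasing densities, so it is dominant.
\end{proof}

\begin{theorem}\label{thm:words}
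Suppose that the resolutions of $\Gamma$ are admissible and have word systems $u$ and $v$. Then $L(a,b)$ has the word system \eqref{eq:window}. Consequently, the resolutions of every member of $\mathcal F$ have word systems.
\end{theorem}

\begin{proof}
The link $L(a,b)$ is admissible by Proposition \ref{prop:adm}. Let $D$ be its polynomial, and put
\[
D^*(t,s)=(1-s)\sum_{k\ge1}w_k(t)s^{k-1}.
\]
This is a polynomial of degree less than $N$ in $t$, and it satisfies \eqref{eq:torres}. We must show that $D=D^*$.

If $b=0$, then $C(a,b)$ is the $(p,1)$--cable of $\ell_0$. The cable space has torsion $[p]_{st^M}$, so $D=D_0(t,s^p)[p]_{st^M}$. On the other hand,
\[
\sum_{k\ge1} w_k(t)s^{k-1}=[p]_{st^M}\sum_{j\ge1}B_j(t)s^{j-1}=[p]_{st^M}\,[p]_s\,\frac{D_0(t,s^p)}{1-s^p}.
\]
Hence $D=D^*$. The case $a=0$ is the same, with $\ell_1$ in place of $\ell_0$.

Assume $a,b\ge1$. Let $Z$ be the exterior of $K$ after $p$--surgery on $C(a,b)$. The group $H=H_1(Z)$ is generated by $t$ and $s$, with the relation $s^pt^N=1$. We expand fractions in the Novikov completion of $\mathbb Z[H]$ for the grading $\deg s=N$, $\deg t=-p$. We have $\tau(Z)\doteq D/(1-s)$.

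Put $J=K_\Gamma(-a,-b)$ and $\lambda_i=st^{M+i}$. Then $\lambda_i$ is the class of $\ell_i$ pushed into $V$. It has non-zero degree, and $\lambda_0^a\lambda_1^b=1$. In the model $\Gamma_0$ used to identify $\kappa$, the class $\lambda_0$ is the meridian of the surgered component of $T(2,2b)$. So the exterior of $\kappa$ has torsion $[b]_{\lambda_1}/(1-\lambda_0)$, and Lemma \ref{lem:split} gives
\begin{equation}\label{eq:tau}
\frac{D}{1-s}\doteq\Delta_J(t)\,\frac{[b]_{\lambda_1}}{1-\lambda_0}.
\end{equation}

Define integers $y_j$ by $y_1=0$ and $y_j-y_{j-1}=|B_j|$. Then $w_k(t)=\sum_{j=k-p+1}^{k}t^{y_k-y_j}B_j(t)$. Since $y_{k+p}=y_k+N$, the element $s^{k-1}t^{y_k}\in H$ depends only on $k$ modulo $p$. Therefore
\[
\frac{D^*}{1-s}=\Theta\sum_{j\ge1}t^{-y_j}B_j(t),\quad\text{where}\quad
\Theta=\sum_{k=1}^ps^{k-1}t^{y_k}=[b]_{\lambda_1}+\lambda_1^{b-1}\lambda_0[a]_{\lambda_0}.
\]
The sum over $j$ equals $t^{-y_p}\sum_{k\ge1}(u_k^av_k^b)(t)\,t^{-(k-1)N}$. By \eqref{eq:negative}, this is $\Delta_J(t)/(1-t)$ up to a signed monomial. Also,
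\[
(1-\lambda_0)\Theta=(1-\lambda_0)[b]_{\lambda_1}+t^{-1}(\lambda_1^b-1)=(1-t^{-1})[b]_{\lambda_1}.
\]
Comparing with \eqref{eq:tau}, we get $D=\pm s^it^jD^*$ in $\mathbb Z[H]$ for some $i\in\mathbb Z$ and $0\le j<N$.

It remains to determine this unit. Let $\Psi$ be the sum of the terms of $D^*$ whose degree in $t$ is at least $N-j$. Then $\Psi(1,1)=j$ by \eqref{eq:torres}. The monomials whose degree in $t$ lies in $[0,N)$ form a basis of $\mathbb Z[H]$. Hence
\[
D=\pm s^it^j\bigl(D^*+(s^{-p}t^{-N}-1)\Psi\bigr)
\]
in $\mathbb Z[t^{\pm1},s^{\pm1}]$. At $t=1$, this becomes
\[
[N]_s=\pm s^i\bigl([N]_s+(s^{-p}-1)\Psi(1,s)\bigr).
\]
Setting $s=1$ shows that the sign is positive. Differentiating at $s=1$ gives $iN=pj$, so $0\le i<p$. Now let $s$ be a primitive $p$th root of unity. Since $N\equiv b\not\equiv0\pmod p$, we have $[N]_s\neq0$, and so $s^i=1$. Thus $i=j=0$, $\Psi=0$ and $D=D^*$.
\end{proof}

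For an L--space knot $K$, normalize $\Delta_K$ to be a polynomial with constant term one. The \textit{formal semigroup} $\mathcal S_K$ is defined by $\Delta_K(t)/(1-t)=\sum_{i\in\mathcal S_K}t^i$. It omits exactly $g(K)$ non-negative integers, and it is closed under addition if $K$ is a torus knot \cite{W}. The knots below are L--space knots by Lemma \ref{lem:two}, and expanding \eqref{eq:positive} gives their formal semigroups.

\begin{corollary}\label{cor:formal}
Let $\Gamma\in\mathcal F$ have word systems $u,v$, and let $n,m\ge0$, not both zero. The formal semigroup of $K_\Gamma(n,m)$ is the set of positions of the ones in the infinite word
\begin{equation}\label{eq:formal}
v_1^m\,u_1^n\,v_2^m\,u_2^n\,v_3^m\,u_3^n\cdots .
\end{equation}
\end{corollary}

\begin{example}
For $\Gamma_1$ we have $u=(0,1)$ and $v=(00,10,11)$. The singular links $\Gamma_1(3,0)$ and $\Gamma_1(1,1)$ have level three, and both have $(u_1,u_2)=(100,110)$. Their triples $(v_1,v_2,v_3)$ are
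\[
(1000,1100,1110)\quad\text{and}\quad(1000,1010,1110).
\]
For $n=2$, the words \eqref{eq:formal} give exactly the formal semigroups of the two families in \cite{Te}. The link $L(1,2)$ obtained from $\Gamma_1$ has
\[
(w_1,w_2,w_3,w_4)=(10000,10100,11010,11110).
\]
It gives the case $N=5$ of Theorem \ref{thm:torus}.
\end{example}

We now read off hyperbolicity from the words.

\begin{lemma}\label{lem:reducible}
Suppose that a reducible $N$--braid closes to a knot. Then $N=de$ with $d,e\ge2$, and for $j<e$ the coefficient of $s^j$ in $E(t,s)$ is a Laurent polynomial in $t^d$.
\end{lemma}

\begin{proof}
The braid permutes the punctures cyclically. So the orbit of an innermost reducing curve consists of $e\ge2$ curves, each surrounding $d\ge2$ punctures, with $N=de$. The closed braid is then a satellite whose companion is a closed $e$--braid and whose pattern is a closed $d$--braid. If $E'$ and $E''$ are the polynomials of these braids, multiplicativity gives $E(t,s)\doteq E'(t^d,s)E''(t,s^e)$. Both sides equal one at $s=0$, so they are equal.
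\end{proof}

\begin{lemma}\label{lem:hyp}
Let $\Gamma\in\mathcal F$ have level $M\ge2$, and put $N=M+1$. For $n\ge0$ and $m\ge1$, the braid index of $K_\Gamma(n,m)$ is $N$. For each $n\ge2$, this knot is hyperbolic for all large $m$.
\end{lemma}

\begin{proof}
The braid index is at most $N$ by Lemma \ref{lem:braid}. By \eqref{eq:formal}, the Alexander polynomial begins with $1-t+t^N$. The bridge number of an L--space knot exceeds every difference between consecutive exponents of its Alexander polynomial \cite{JMZ}. So the braid index is $N$.

Let $n\ge2$, and let $\beta$ be the braid given by Lemma \ref{lem:braid}. Its polynomial is \eqref{eq:E}, and the series of the word \eqref{eq:formal} is $E(t,t^{mN})/(1-t^N)$. This word begins with $(10^{M})^m(10^{M-1})^2$. Thus the formal semigroup contains $N$, $mN$ and $mN+N-1$, but not $mN+N$. In particular, $K_\Gamma(n,m)$ is not a torus knot, so $\beta$ is not periodic.

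Suppose that $\beta$ is reducible. By Lemma \ref{lem:reducible}, there are a divisor $d\ge2$ of $N$ and a constant $c_0$, both independent of $m$, such that all elements of the formal semigroup below $2mN-c_0$ are divisible by $d$. For large $m$, this fails for $mN+N-1$. Hence $\beta$ is pseudo-Anosov. By Thurston's theorems on mapping tori and on hyperbolic Dehn surgery, $K_\Gamma(n,m)$ is hyperbolic for all large $m$.
\end{proof}

\begin{lemma}\label{lem:hyp2}
Let $\Gamma\in\mathcal F$ have level $M$, and let $a,b\ge1$ with $(M,b)\ne(1,1)$. Then twisting $K$ along $C(a,b)$ at least three times gives a hyperbolic knot.
\end{lemma}

\begin{proof}
Let $\beta$ be the $N$--braid representing $K$ with axis $C(a,b)$, and let $w$ be the word system of $L(a,b)$. Since $w_1(t)=1$, the polynomial $E$ of $\beta$ equals $D$.

If $\beta$ is periodic, then it is conjugate to $(\sigma_1\cdots\sigma_{N-1})^{\pm1}$, because $K$ is unknotted. Then $w_2(t)=1+t^{\pm1}$. But the hypothesis gives $|B_2|\ge2$, so $w_2$ begins with $10$. This is a contradiction.

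If $\beta$ is reducible, then Lemma \ref{lem:reducible} shows that $w_e(t)$ is a polynomial in $t^d$. Since $w_e$ has $e$ ones and length $de$, it equals $(10^{d-1})^e$. If $e\ge p$, then every block of $w_e$ begins with a one. So $d$ divides both block lengths $M$ and $M+1$, which is impossible. If $e<p$, then the first two ones show that $d=|B_e|\le M+1$. But the last one is the first letter of $B_1$, which gives $d\ge|B_1|+|B_0|=2M+1$. This is again impossible.

Hence $\beta$ is pseudo-Anosov. A pseudo-Anosov braid whose fractional Dehn twist coefficient has absolute value greater than one has hyperbolic closure \cite[Section 8]{IK}. Since $K$ is unknotted, the coefficient of $\beta$ is at least $-1$. Each full twist increases it by one, and the lemma follows.
\end{proof}

\section{Upsilon invariants}\label{sec:upsilon}

For an L--space knot $K$ of genus $g$, we have
\begin{equation}\label{eq:upsilon}
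\Upsilon_K(t)=-gt+\max_{i\ge0}\bigl\{\,it-2\,\#(\mathcal S_K\cap[0,i))\,\bigr\},
\end{equation}
where $i$ runs over the integers (\cite{BH}, \cite[Proposition 3.2]{W}). Dominance guarantees that this maximum does not see the interiors of the blocks.

\begin{proposition}\label{prop:upsilon}
If $\Gamma\in\mathcal F$ has level $M$ and $n,m\ge0$, then the Upsilon invariant of $K_\Gamma(n,m)$ is $n\Upsilon_M+m\Upsilon_{M+1}$.
\end{proposition}

\begin{proof}
We may assume $(n,m)\neq(0,0)$. Each block $u_k$ or $v_k$ in \eqref{eq:formal} is dominant. So on each block, the function $i\mapsto\#(\mathcal S_K\cap[0,i))$ lies on or above the linear function with the same values at the two ends. Hence the maximum in \eqref{eq:upsilon} is attained at an end of a block.

Passing a block of length $l$ with $k$ ones changes the expression in braces by $lt-2k$. The densities of the blocks in \eqref{eq:formal} are non-decreasing, so the positive changes come first. Thus the maximum is the sum of $\max\{0,lt-2k\}$ over all blocks. The genus is the total number of zeros. Therefore the Upsilon invariant is $nY_M+mY_{M+1}$, where
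\[
Y_l(t)=\sum_{k=1}^{l-1}\bigl(\max\{0,lt-2k\}-(l-k)t\bigr).
\]
For $l\ge2$, apply this to $K_{\Gamma_{l-1}}(0,1)=T(l,l+1)$ to get $Y_l=\Upsilon_l$. Also $Y_1=0=\Upsilon_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
By Lee and Vafaee \cite{LV}, an L--space knot of braid index at most three is the closure of $(\sigma_1\sigma_2)^k\sigma_1^{2n}$ for some $n\ge0$ and some $k\ge1$ not divisible by $3$. The braid $(\sigma_1\sigma_2)^2\sigma_1^{2n}$ is conjugate to $\sigma_1\sigma_2\sigma_1^{2n+2}$, and $(\sigma_1\sigma_2)^3$ is central. So we may assume $k=3m+1$. Then the knot is $K_{\Gamma_2}(n,m)$, and its Upsilon invariant is $n\Upsilon_2+m\Upsilon_3$. The slope of this function jumps by $3m$ at $t=2/3$ and by $2n$ at $t=1$, so it determines $m$ and $n$.
\end{proof}

\section{L-space surgeries}\label{sec:surgery}

For a rational homology solid torus $Y$, let $\mathcal L(Y)$ be the set of slopes whose fillings are L--spaces. We need two known results.
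\begin{itemize}
\item[(A)] If $\mathcal L(Y)$ contains two distinct slopes, then it contains the arc of slopes between them which misses the rational longitude \cite[Proposition 1.3 and Theorem 1.6]{RR}.
\item[(B)] Let $Y_1$ and $Y_2$ be glued along their boundaries. If every slope lies in the interior of $\mathcal L(Y_1)$ or in the interior of $\mathcal L(Y_2)$, then $Y_1\cup Y_2$ is an L--space \cite{HRRW,RR}.
\end{itemize}

The next lemma is an instance of the limit argument of \cite[Theorem 1.11]{BM}.

\begin{lemma}\label{lem:two}
Let $\Gamma$ be a singular link of level $M$ with admissible resolutions. If $nm\ge0$ and $(n,m)\ne(0,0)$, then $(nM^2+m(M+1)^2)$--surgery on $K_\Gamma(n,m)$ is an L--space.
\end{lemma}

\begin{proof}
This is the $(0,-1/n,-1/m)$--surgery on $K\cup\ell_0\cup\ell_1$. If $nm=0$, apply Lemma \ref{lem:adm}. Otherwise, let $Y$ be the exterior of $\ell_0$ after the surgeries on $K$ and $\ell_1$. Then $\infty\in\mathcal L(Y)$, because $L_1$ is admissible.

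After $0$--surgery on $\ell_0$, the annulus $A$ is capped off to a disk which is bounded by $\ell_1$, induces the framing $0$ on it, and meets $K$ once. So $\ell_1$ becomes a meridian of $K$, and the $0$--filling of $Y$ is the $(m,0)$--surgery on $L_0$. Hence $0\in\mathcal L(Y)$. The rational longitude of $Y$ is $M^2/(m(M+1)^2)$, whose sign is opposite to that of $-1/n$. Now (A) gives $-1/n\in\mathcal L(Y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
Let $\Gamma$ have level $M$ and admissible resolutions. Put $p=a+b$ and $N=pM+b$. By Lemma \ref{lem:adm}, it is enough to show that the $(0,p)$--surgery on $L(a,b)$ is an L--space.

If $a=0$ or $b=0$, then $C(a,b)$ is the $(p,1)$--cable of some $\ell_i$. The surgery is the connected sum of a lens space and the $(0,1/p)$--surgery on $L_i$ \cite{Go}, so it is an L--space.

Assume $a,b\ge1$, and put $J=K_\Gamma(-a,-b)$. By Lemma \ref{lem:split}, our manifold is an integral surgery on $J\,\#\,\kappa$. Such a surgery is a union of the exteriors $Y_J$ and $Y_\kappa$ (see \cite[Section 2]{RR}). The gluing matches the meridians and identifies the slope $r$ on $Y_\kappa$ with the slope $r_0-r$ on $Y_J$, for some integer $r_0$. Here slopes on $Y_\kappa$ are measured as on $T(2,2b)$.

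To find $r_0$, compare the surgery slope with the rational longitude. In the framing of $K$ coming from $L(a,b)$, these are $0$ and $N^2/p$. In the framing coming from the connected sum, they are $r_0$ and $b^2/p$. Therefore
\[
r_0=\frac{b^2-N^2}{p}=-M(N+b).
\]

The fillings of $Y_\kappa$ along $\infty$, $0$ and $b$ are L--spaces. The first is a lens space, the second is an L--space because $T(2,2b)$ is admissible, and the third is a connected sum of lens spaces because $p\ne b$. The rational longitude $b^2/p$ lies between $0$ and $b$. By (A), every slope outside $[0,b]$, including $\infty$, lies in the interior of $\mathcal L(Y_\kappa)$.

By Lemma \ref{lem:two}, the mirror image of $J$ is an L--space knot. So $2g(J)$ is the span of $\Delta_J$ \cite{OS}, and all negative slopes $r\le 1-2g(J)$ belong to $\mathcal L(Y_J)$ \cite{OS2}. In \eqref{eq:negative} we have $z=t^{-N}$, and $D_i$ has degree $M+i-1$ in each variable. Thus the exponents of the numerator lie in $[-MN,N-1]$. This numerator is $\Delta_J(t)[N]_t$ up to a signed monomial, so $2g(J)\le MN$.

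The interval $[0,b]$ on $Y_\kappa$ is identified with $[r_0-b,r_0]$ on $Y_J$. Since $r_0<-MN$, the latter lies in the interior of $\mathcal L(Y_J)$. By (B), the union is an L--space.
\end{proof}

\section{Counting and linear independence}\label{sec:count}

Let $f(M)$ be the number of distinct pairs of word systems $(u,v)$ arising from members of $\mathcal F$ of level $M$.

\begin{lemma}\label{lem:levelone}
Let $w$ be the word system of the link $L(a,b)$ obtained from $\Gamma_1$, where $b\ge1$ and $a+b\ge2$. Then $b+1$ is the least $k$ for which $w_k$ begins with $11$.
\end{lemma}

\begin{proof}
We have $B_1=\dots=B_b=10$. The block $B_{b+1}$ is $1$ if $a\ge1$, and $11$ if $a=0$.
\end{proof}

\begin{proposition}\label{prop:count}
There is a constant $c_1>0$ such that $f(M)\ge\max\{\lfloor (M+1)/2\rfloor,\ c_1M^\rho\}$ for all $M\ge2$.
\end{proposition}

\begin{proof}
The singular links $\Gamma_1(M-2b,b)$ with $0\le b\le (M-1)/2$ have level $M$. By Lemma \ref{lem:levelone}, their second resolutions have distinct word systems. This gives the first bound.

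For the second, we show that the operation can be undone. Let $\Gamma\in\mathcal F$ have level $M'\ge4$ and word systems $u,v$. Let $a\ge1$ and $p=a+b\ge2$, and let $w,w'$ be the word systems of $\Gamma(a,b)$. For $k\ge2$, let $r_k$ be the position of the second one in $w_k$. If $2\le k\le p$, then $r_k=|B_k|\in\{M',M'+1\}$. The block $B_{p+1}$ is dominant and has two ones, so
\[
r_{p+1}\le\lfloor (M'+1)/2\rfloor\le M'-2 .
\]
Hence $p+1$ is the least $k$ with $r_k\le r_2-2$. So $w$ determines $p$, and then its length $pM'+b$ determines $M'$ and $b$. Each block $B_k$ is an initial segment of $w_k$ of known length. Since $a\ge1$, this recovers $u$. In the same way, $w'$ recovers $v$, since $b+1\ge1$. Note also that $r_2\ge4$, whereas $r_2=1$ for a torus link.

Let $M\ge4$, and let $(p_1,\dots,p_d)$ be a possibly empty sequence of integers $p_i\ge2$ with product at most $M/4$. Put $M_d=M$, and define $M_{i-1}$ and $b_i$ by
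\[
M_i=p_iM_{i-1}+b_i,\qquad 0\le b_i<p_i .
\]
Then $M_0=\lfloor M/(p_1\cdots p_d)\rfloor\ge4$. Start with $\Gamma_{M_0}$ and apply the operations with parameters $(p_i-b_i,b_i)$ for $i=1,\dots,d$. The result has level $M$. By the previous paragraph and induction on $d$, its word systems determine the sequence. By a theorem of Kalm\'ar \cite{Ka}, the number of sequences of integers $\ge2$ with product at most $X$ is asymptotic to a positive multiple of $X^\rho$. The second bound follows.
\end{proof}

To prove independence, we use jumps of the Levine--Tristram signature at roots of the Alexander polynomial. This method goes back to Litherland \cite{Li}, and roots were used for a family of hyperbolic L--space knots in \cite{BT}.

\begin{lemma}\label{lem:indep}
Let $\beta_1,\dots,\beta_h$ be $N$--braids closing to knots, where $N\ge2$. Suppose that their polynomials $E_j(t,s)$ are pairwise coprime in $\mathbb Q(t)[s]$. Then for all large $m$, the $h$ knots obtained by adding $m$ full twists are linearly independent in the algebraic concordance group.
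\end{lemma}

\begin{proof}
By the symmetry of the Alexander polynomial, there is $\alpha_j\in\frac12\mathbb Z$ such that
\[
G_j(\theta,\psi)=e^{-i(\alpha_j\theta+(N-1)\psi/2)}E_j(e^{i\theta},e^{i\psi})
\]
is real. This function has period $4\pi$ in $\psi$, and $G_j(0,\psi)=\sin(N\psi/2)/\sin(\psi/2)$ takes both signs. Choose $\psi_\pm$ and $0<\delta<2\pi/N$ so that $\pm G_j(\theta,\psi_\pm)>0$ for $0\le\theta\le\delta$. Then the number of sign changes of $G_j(\theta,mN\theta)$ on $(0,\delta)$ tends to infinity with $m$. By \eqref{eq:twist}, each sign change gives a root of odd multiplicity of the Alexander polynomial of the $j$th knot.

A common root for the $j$th and the $k$th knot, where $j\neq k$, is a root of the resultant of $E_j$ and $E_k$ with respect to $s$. This resultant is non-zero and does not depend on $m$. So for large $m$, each knot has a root of odd multiplicity on the unit circle which is not a root for any of the others. Its signature function jumps there, because the determinant of the Hermitian form changes sign. The signature functions of the other knots do not jump there. Since the jumps are additive invariants of algebraic concordance, the knots are independent.
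\end{proof}

\begin{lemma}\label{lem:coprime}
Let $\Gamma,\Gamma'\in\mathcal F$ have the same level and different pairs of word systems. For all large $n$, their polynomials $E,E'$ in \eqref{eq:E} are coprime in $\mathbb Q(t)[s]$.
\end{lemma}

\begin{proof}
We use the variable $z=xs$ and work in $\mathbb Q(t)[z]$. The polynomials $D_0(t,z)$ and $D_1(t,z)$ are coprime, because at $t=1$ they become $[M]_z$ and $[M+1]_z$ without loss of degree. They equal one at $z=0$. The same holds for $D_0'$ and $D_1'$. Since the two pairs differ, $R=D_0D_1'-D_1D_0'$ is non-zero. It does not depend on $n$.

Let $n\ge1$, and let $Q$ be a common irreducible factor of $E$ and $E'$. It is not $z$, because $E(t,0)=1$. It is not $1-z$, because $E(1,1)\neq0$. By \eqref{eq:E},
\[
(1-z)(D_1'E-D_1E')=x^{-1}(1-x)\,q\,z\,R,
\]
so $Q$ is one of the finitely many irreducible factors of $R$. Also,
\[
(1-z)E=(D_1-zqD_0)+x^{-1}z\,(qD_0-D_1).
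\]
If $Q$ divided $E$ for two values of $n$, then it would divide both $D_1-zqD_0$ and $qD_0-D_1$. It would then divide $D_0$ and $D_1$, which is impossible. So each factor of $R$ excludes at most one value of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h=f(N-1)$, which satisfies the required bounds by Proposition \ref{prop:count}. Choose $h$ members $\Gamma$ of $\mathcal F$ of level $N-1$ with mutually different pairs of word systems. Fix $n\ge2$ so large that Lemma \ref{lem:coprime} applies to any two of them.

For all large $m$, Theorem \ref{thm:knots} shows that the $h$ knots $K_\Gamma(n,m)$ are hyperbolic L--space knots of braid index $N$, with the Upsilon invariant $n\Upsilon_{N-1}+m\Upsilon_N\ne0$. The word \eqref{eq:formal} determines $u$ and $v$, so their Alexander polynomials are distinct. They are linearly independent by Lemmas \ref{lem:braid} and \ref{lem:indep}. Different values of $m$ give different genera, hence different tuples.
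\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
We use one of two collections of links with linking number $N$. The first consists of the links $L(N-2b,b)$ obtained from $\Gamma_1$, where $2\le b\le (N-1)/2$. By Lemma \ref{lem:levelone}, it has $\lfloor (N-3)/2\rfloor$ distinct word systems. The second, for $N=2M+1$, consists of the links $L(1,1)$ obtained from $f(M)$ members of $\mathcal F$ of level $M$ with distinct pairs $(u,v)$. Here $w_{2k}=u_kv_k$, so these word systems are distinct. Proposition \ref{prop:count} bounds their number from below. In both collections $w_2$ begins with $10$, so no word system is that of $T(2,2N)$.

For each link, twist $K$ along the other component $m$ times. The resulting knots are hyperbolic by Lemma \ref{lem:hyp2}. Since $L(a,b)$ is the second resolution of $\Gamma(a+1,b-1)$, each has the form $K_{\Gamma'}(0,m)$ with $\Gamma'\in\mathcal F$ of level $N-1$. So does $T(N,mN+1)$, with $\Gamma'=\Gamma_{N-1}$. By Lemma \ref{lem:two} and Proposition \ref{prop:upsilon}, all these knots are L--space knots with the Upsilon invariant $m\Upsilon_N$. Their Alexander polynomials are distinct by Corollary \ref{cor:formal}.

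If $N$ is prime, then $D(1,s)=[N]_s$ is irreducible over $\mathbb Q$. It has the same degree in $s$ as $D(t,s)$, so $D$ is irreducible in $\mathbb Q(t)[s]$. The polynomials $D$ of our links and of $T(2,2N)$ are distinct and equal one at $s=0$. Hence they are pairwise coprime, and Lemma \ref{lem:indep} completes the proof.
\end{proof}

\end{document}
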